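\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bnu}{\bar\nu}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}

\title{An exact Kippenhahn theorem for higher-rank numerical ranges}
\author{Claude}
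\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ni\~no-Cortes and Vinzant extended Kippenhahn's theorem by finding an algebraic curve that contains the boundaries of all higher-rank numerical ranges of a matrix. We strengthen this to a necessary and sufficient condition: for every $k$, we determine which subsets of the plane are rank-$k$ numerical ranges. We also find the smallest size of a matrix with a prescribed rank-$k$ numerical range when $k$ is large, and give sharp bounds on the degree of the boundary and on the number of corners.
\end{abstract}

\maketitle

\section{Introduction}

For $A\in\C^{n\times n}$, the values $x^*Ax$ on unit vectors $x\in\C^n$ form a compact convex set $\W(A)$, the \emph{numerical range} of $A$. Write $A=\Re A+\ii\Im A$ with $\Re A$ and $\Im A$ Hermitian, and let
\[
f_A=\det(t\,\Id+x\Re A+y\Im A)
\]
be the \emph{Kippenhahn polynomial}. Kippenhahn \cite{Kip} recovered $\W(A)$ as the convex hull of the real points of the curve dual to $\V(f_A)$, and raised the question of which convex sets are numerical ranges. Helton and Spitkovsky \cite{HS}, building on \cite{HV,Hen}, answered it. Up to translation, they are the polars of rigidly convex sets.

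The \emph{rank-$k$ numerical range}, which Choi, Kribs and \.Zyczkowski \cite{CKZ} introduced for quantum error correction, is
\[
\Lambda_k(A)=\{\mu\in\C: PAP=\mu P\text{ for some orthogonal projection $P$ of rank $k$}\}.
\]
It is convex \cite{LS,Woe} and equals $\W(A)$ when $k=1$. If $\lambda_k(\theta)$ denotes the $k$th largest eigenvalue of $\cos\theta\,\Re A+\sin\theta\,\Im A$, then the theorem of Li and Sze \cite{LS} reads
\begin{equation}\label{eq:LS}
\Lambda_k(A)=\{a+\ii b: a\cos\theta+b\sin\theta\le\lambda_k(\theta)\text{ for all }\theta\}.
\end{equation}
Ni\~no-Cortes and Vinzant \cite[Theorem 5.4]{NV} proved a Kippenhahn theorem for these sets: $\partial\Lambda_k(A)$ lies in the union of the dual curve of $\V(f_A)$ and the lines dual to the singular points of $\V(f_A)$. This leaves open which convex sets occur, and the answer depends on $k$.

\begin{example}\label{ex:half}
The half-disk $K=\{a+\ii b: a^2+b^2\le1,\ b\ge0\}$ equals $\Lambda_2(A)$ for
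\[
A=\begin{pmatrix}0&2\\0&0\end{pmatrix}\oplus\diag(\sqrt2,\ -\sqrt2,\ \ii\sqrt2).
\]
We will see that $K$ is the rank-$k$ numerical range of an $n\times n$ matrix exactly when $k\ge2$ and $n\ge2k+1$. For the Reuleaux triangle the conditions are $k\ge3$ and $n\ge2k$. The set $\{a^4+b^4\le1\}$ occurs for no $k$ and $n$.
\end{example}

The boundary of $\Lambda_k(A)$ was studied earlier by Chien and Nakazato \cite{CN}, who showed that higher-rank numerical ranges need not be classical ones, and for generic matrices by Bebiano, da Provid\^encia and Spitkovsky \cite{BPS}. Gau and Wu \cite{GW} proved that the sets $\Lambda_k(A)$ together carry the same information as $f_A$. Blaschke \cite{Bla} recently decided which sinusoidal spirals are components of the dual curve of some $\V(f_A)$. For $k\ge2$, the closest work on the inverse problem is that of Gau, Li, Poon and Sze \cite{GLPS}, who found the smallest normal matrix whose rank-$k$ numerical range is a given polygon. We borrow their idea of placing eigenvalues at intersections of support lines.

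This paper answers Kippenhahn's question for every $k$. In Section~\ref{sec:depth} we attach to a compact convex semialgebraic set $K$ with nonempty interior a form $f_K$, which vanishes on the tangent lines of its curved boundary arcs, and an integer $r(K)$. Section~\ref{sec:boundary} refines the theorem of \cite{NV} for such sets and gives a sharp degree bound. The main result, Theorem~\ref{thm:main}, states that
\[
K=\Lambda_k(A)\text{ for some }A
\quad\Longleftrightarrow\quad
f_K\text{ is hyperbolic and }k\ge r(K).
\]
It follows that higher-rank numerical ranges are closed under intersections, convex hulls of unions and Minkowski sums. In Section~\ref{sec:size} we show that for all large $k$ the smallest such $A$ has size exactly $2k+e(K)$, for an explicit integer $e(K)$. Section~\ref{sec:corners} determines the largest number of corners of a higher-rank numerical range of an $n\times n$ matrix, extending a result on smooth curves of even degree from \cite{ABL}. Section~\ref{sec:gallery} collects examples, which show in particular that every increase of $k$ produces new shapes.

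\section{Preliminaries on convex bodies and hyperbolic curves}

\subsection{Notation}
We identify $\C$ with $\R^2$ and put $\T=\R/2\pi\Z$ and $u_\theta=(\cos\theta,\sin\theta)$. An open arc of $\T$ is \emph{short} if its length is less than $\pi$. A \emph{step function} is a function $c:\T\to\Z$ that is locally constant outside a finite set, and $c(\theta\pm)$ are its one-sided limits. For continuous $\varphi:\T\to\R$ let
\[
[\varphi]=\{z\in\R^2:\langle z,u_\theta\rangle\le\varphi(\theta)\text{ for all }\theta\},
\]
so that \eqref{eq:LS} becomes $\Lambda_k(A)=[\lambda_k]$. Singular points of $\V(f)$ are always those of the reduced curve.

\subsection{Convex geometry}
A \emph{body} is a compact convex set $K\subset\R^2$ with nonempty interior. Its support function is $h(\theta)=h_K(\theta)=\max_{z\in K}\langle z,u_\theta\rangle$. For $p\in\partial K$ the set $N(p)=\{\theta:\langle p,u_\theta\rangle=h(\theta)\}$ is a closed arc, and $p$ is a \emph{corner} if this arc has positive length. An \emph{edge} is a maximal segment of positive length in $\partial K$. Define
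\[
R=R(K)=\T\setminus\bigcup_{p\text{ a corner}}\operatorname{int}N(p).
\]
A support line whose normal lies in $\operatorname{int}N(p)$ meets $K$ only at $p$. Hence $R$ contains all edge normals and the endpoints of every $N(p)$. The first lemma is a standard fact about Wulff shapes; compare \cite[Section 7.5]{Sch}.

\begin{lemma}\label{lem:wulff}
Let $K$ be a body and $\varphi$ a continuous function. Then $[\varphi]=K$ if and only if $\varphi\ge h$ on $\T$ and $\varphi=h$ on $R$.
\end{lemma}

\begin{proof}
The inequality $\varphi\ge h$ is equivalent to $K\subseteq[\varphi]$, so assume it, and translate so that $h>0$. The compact set $S=\{u_\theta/\varphi(\theta):\theta\in\T\}$ lies in the polar body $K^\circ$ and meets each ray from the origin once. Its polar is $[\varphi]$. Thus $[\varphi]=K$ if and only if $\conv S=K^\circ$, that is, if and only if $S$ contains the extreme points of $K^\circ$. The edges of $K^\circ$ are the sets $\{u_\theta/h(\theta):\theta\in N(p)\}$ for corners $p$. So the extreme points are the points $u_\theta/h(\theta)$ with $\theta\in R$.
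\end{proof}

For a short arc $I=(\alpha,\beta)$, let $p_I$ be the point where the support lines of $K$ with normals $\alpha$ and $\beta$ meet.

\begin{lemma}\label{lem:apex}
We have $\langle p_I,u_\theta\rangle\ge h(\theta)$ for $\theta\in I$ and $\langle p_I,u_\theta\rangle\le h(\theta)$ for $\theta\notin I$. If $\beta-\alpha<\pi/2$, then $p_I$ is within distance $\operatorname{diam}(K)\sin(\beta-\alpha)$ of $K$.
\end{lemma}

\begin{proof}
For $\theta\in I$, the vector $u_\theta$ is a positive combination of $u_\alpha$ and $u_\beta$, which gives the first inequality. Choose $z,z'\in K$ on the support lines with normals $\alpha,\beta$, and write $p_I=z+s\,u_{\alpha+\pi/2}$. Then $\langle p_I-z,u_\theta\rangle=s\sin(\theta-\alpha)$, and taking $\theta=\beta$ shows that $s\ge0$. Hence $\langle p_I,u_\theta\rangle\le\langle z,u_\theta\rangle\le h(\theta)$ on $[\alpha-\pi,\alpha]$. The same argument with $z'$ applies on $[\beta,\beta+\pi]$, and these two arcs cover $\T\setminus I$. Finally, either $p_I\in\{z,z'\}$ or the triangle $zp_Iz'$ has angle $\pi-(\beta-\alpha)$ at $p_I$. This gives the bound on the distance from $p_I$ to the segment $zz'$.
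\end{proof}

\subsection{Hyperbolic curves}
A real form $f(t,x,y)$ of degree $d\ge0$ is \emph{hyperbolic} if $f(1,0,0)\ne0$ and, for each $\theta$, the polynomial $f(t,-u_\theta)$ has only real roots $\lambda_1^f(\theta)\ge\dots\ge\lambda_d^f(\theta)$. It is \emph{strictly hyperbolic} if these roots are always distinct. The roots are continuous in $(f,\theta)$ and satisfy
\begin{equation}\label{eq:antipode}
\lambda_j^f(\theta+\pi)=-\lambda^f_{d+1-j}(\theta).
\end{equation}
Products and real factors of hyperbolic forms are hyperbolic. The form $f_A$ is hyperbolic, and its roots are the eigenvalues in \eqref{eq:LS}. We use four published results.

\begin{itemize}
\item (Helton--Vinnikov \cite{HV}, see also \cite{LPR}.) Every hyperbolic form of degree $d$ is a constant multiple of $f_B$ for some $B\in\C^{d\times d}$. For $d=0$ we take the empty matrix.
\item (Rellich, see \cite[Section II.6]{Kato}.) The eigenvalues of $\cos\theta\,\Re B+\sin\theta\,\Im B$, and hence the roots of any hyperbolic form, can be listed as real analytic functions of $\theta\in\R$, not necessarily in decreasing order.
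\item (Nuij \cite{Nuij}.) Among the real forms of degree $d$, the strictly hyperbolic ones make up an open set whose closure contains all hyperbolic forms.
\item (Klein \cite{Klein}, see also \cite[Theorem 1.1]{BL}.) A smooth real plane curve of degree $d\ge3$ has at most $d(d-2)$ real inflection points.
\end{itemize}

\section{The dual form and the depth of a convex body}\label{sec:depth}

In this section $K$ is a semialgebraic body. We give the line $\{(a,b):t+ax+by=0\}$ the coordinates $[t:x:y]$. The support line of $K$ with normal $\theta$ is then
\[
\gamma(\theta)=[h(\theta):-\cos\theta:-\sin\theta].
\]

\begin{definition}
Let $C_1,\dots,C_m$ be the irreducible components of the Zariski closure of $\partial K$ that are not lines. The \emph{dual form} $f_K$ is the product of the irreducible real forms defining the dual curves $C_1^*,\dots,C_m^*$. It is determined up to a constant. For a polygon, $f_K=1$.
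\end{definition}

\begin{lemma}\label{lem:fK}
The set $R$ is a finite union of closed arcs and points, and the following hold.
\begin{itemize}
\item[(i)] Every form vanishing on $\gamma(R)$ is divisible by $f_K$.
\item[(ii)] If $\theta\in R$ is not isolated in $R$, then $f_K$ vanishes at $\gamma(\theta)$.
\item[(iii)] If $\theta$ is isolated in $R$, then it is an edge normal.
\end{itemize}
\end{lemma}

\begin{proof}
After deleting finitely many points, $\partial K$ is a finite union of open segments and of analytic arcs with nowhere vanishing curvature. Each of these arcs lies in some $C_i$, and each $C_i$ contains one. In particular there are finitely many corners, which gives the first claim.

Let $U\subseteq R$ be the set of normals of the curved arcs. A direction outside $U$ is an edge normal or lies in $N(p)$ for a deleted point $p$. So $R\setminus U$ is finite. The set $\gamma(U)$ lies in $\bigcup_iC_i^*$ and meets each $C_i^*$ in an infinite set, so its Zariski closure is $\V(f_K)$. The $C_i^*$ are distinct by biduality, so $f_K$ is square-free. This proves (i), and (ii) follows by continuity. An isolated point of $R$ is a common endpoint of $N(p)$ and $N(p')$ for two different corners $p,p'$, which proves (iii).
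\end{proof}

For a hyperbolic form $f$ we count the roots beyond the support lines of $K$:
\[
\nu_f(\theta)=\#\{j:\lambda_j^f(\theta)>h(\theta)\},\qquad
\bnu_f(\theta)=\#\{j:\lambda_j^f(\theta)\ge h(\theta)\}.
\]
We write $\nu_A,\bnu_A$ when $f=f_A$, and regard a point of $\C$ as a $1\times1$ matrix. Both counts are additive under products of forms, and so under direct sums of matrices. They are step functions because $K$ is semialgebraic, and continuity of the roots gives
\begin{equation}\label{eq:semi}
\nu_f(\theta)\le\nu_f(\theta\pm)\le\bnu_f(\theta\pm)\le\bnu_f(\theta).
\end{equation}
Since $-h(\theta+\pi)<h(\theta)$, equation \eqref{eq:antipode} shows that
\begin{equation}\label{eq:strip}
\deg f-\bnu_f(\theta)-\bnu_f(\theta+\pi)=\#\{j:-h(\theta+\pi)<\lambda_j^f(\theta)<h(\theta)\}\ge0.
\end{equation}
Lemma~\ref{lem:apex} says that every short arc $I$ satisfies
\begin{equation}\label{eq:apex}
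\nu_{p_I}\le\one_I\le\bnu_{p_I}.
\end{equation}

\begin{proposition}\label{prop:test}
We have $\Lambda_k(A)=K$ if and only if $\bnu_A\ge k$ on $\T$ and $\nu_A\le k-1$ on $R$. It suffices to check the first inequality outside a finite set.
\end{proposition}

\begin{proof}
The inequalities mean that $\lambda_k\ge h$ on $\T$ and $\lambda_k\le h$ on $R$. Apply \eqref{eq:LS} and Lemma~\ref{lem:wulff}. The last sentence follows from \eqref{eq:semi}.
\end{proof}

\begin{definition}
If $f_K$ is hyperbolic, the \emph{depth} of $K$ is
\[
r(K)=1+\max_{\theta\in R}\nu_{f_K}(\theta).
\]
\end{definition}

Thus $r(K)-1$ is the largest number of tangent lines of the curves $C_i$, counted with multiplicity, that lie parallel to and strictly beyond a support line with normal in $R$.

\begin{example}[Example~\ref{ex:half} continued]\label{ex:half2}
For the half-disk, $f_K=t^2-x^2-y^2$ has roots $\pm1$, and $R=[0,\pi]\cup\{3\pi/2\}$. We have $\bnu_{f_K}=1$ everywhere and $\nu_{f_K}=\one_{(\pi,2\pi)}$, so $r(K)=2$. The entries $\pm\sqrt2$ and $\ii\sqrt2$ of $A$ are the points $p_I$ for the three arcs into which $\pi/4$, $3\pi/4$, $3\pi/2$ cut $\T$. By \eqref{eq:apex}, $\bnu_A\ge2$ outside a finite set and $\nu_A\le1$ on $R$. Hence $\Lambda_2(A)=K$.
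\end{example}

\section{The components of the boundary of $\Lambda_k(A)$}\label{sec:boundary}

In this section we identify the parts of the curve in \cite[Theorem 5.4]{NV} that can contribute to the boundary of a two-dimensional range. We begin with the edges.

\begin{lemma}\label{lem:edge}
Let $\theta_0$ be an edge normal of a semialgebraic body $K$, and let $g$ be hyperbolic. Suppose that $\bnu_g\ge j$ in a neighborhood of $\theta_0$ and $\nu_g(\theta_0)\le j-1$. Then $\bnu_g(\theta_0)\ge j+1$, and $\gamma(\theta_0)$ is a singular point of $\V(g)$.
\end{lemma}

\begin{proof}
A function that is at least $h$ near $\theta_0$ and equals $h$ at $\theta_0$ cannot be differentiable there, since its derivative would equal $\langle z,u_{\theta_0+\pi/2}\rangle$ for every $z$ on the edge. By hypothesis, $\lambda_j^g$ is such a function.

List the roots of $g$ as analytic functions, and suppose that $\bnu_g(\theta_0)=j$. The roots that are below $h$ at $\theta_0$ stay below $h$ nearby. So the other $j$ roots are all at least $h$ near $\theta_0$. One of them equals $h$ at $\theta_0$, which contradicts its differentiability. If $\gamma(\theta_0)$ were a smooth point of $\V(g)$, then all analytic roots through it would agree near $\theta_0$, and $\lambda_j^g$ would be differentiable at $\theta_0$.
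\end{proof}

\begin{theorem}\label{thm:boundary}
Let $A\in\C^{n\times n}$ and suppose that $K=\Lambda_k(A)$ is a body. Then $K$ is semialgebraic, and the following hold.
\begin{itemize}
\item[(i)] The form $f_K$ divides $f_A$.
\item[(ii)] If $\theta$ is an edge normal, then $\lambda_k(\theta)=\lambda_{k+1}(\theta)=h(\theta)$, and $\gamma(\theta)$ is a real singular point of $\V(f_A)$.
\item[(iii)] If $K$ has $s$ edges, the Zariski closure of $\partial K$ has degree at most $n(n-1)-s$.
\end{itemize}
For all $n$ and $k$ with $1\le k\le n/2$, some $A$ attains the degree $n(n-1)$.
\end{theorem}

\begin{proof}
The set $\Lambda_k(A)$ is semialgebraic by the Tarski--Seidenberg theorem. By Lemma~\ref{lem:wulff}, $f_A$ vanishes on $\gamma(R)$, so Lemma~\ref{lem:fK} gives (i). Part (ii) follows from Proposition~\ref{prop:test} and Lemma~\ref{lem:edge}.

For (iii), let $F$ be the square-free part of $f_A$. The polar curve of $F$ with respect to a general point has no component in common with $\V(F)$. It meets $\V(F)$ with multiplicity at least two at each of the $s$ singular points from (ii). It also passes through the contact points of the $\deg C_i$ tangents from the general point to $C_i^*$, and these are distinct smooth points of $\V(F)$. B\'ezout's theorem gives $\sum_i\deg C_i+2s\le n(n-1)$. The degree in (iii) is $\sum_i\deg C_i+s$.

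For sharpness, let $l=\lfloor n/2\rfloor$. The form $t^{n-2l}\prod_{j=1}^l(t^2-j^2(x^2+y^2))$ has distinct constant roots, of which the first $l$ are positive. A small general perturbation $f$ is strictly hyperbolic, defines a smooth curve, and satisfies $\lambda_k^f+(\lambda_k^f)''>0$ for $k\le l$. So $\lambda_k^f$ is the support function of a body $K$ with curved boundary. By the Helton--Vinnikov theorem, $K=\Lambda_k(A)$ with $f_A$ proportional to $f$. Since $f$ is irreducible, (i) shows that the Zariski closure of $\partial K$ is $\V(f)^*$, which has degree $n(n-1)$.
\end{proof}

\section{A characterization of rank-$k$ numerical ranges}\label{sec:main}

The Helton--Vinnikov theorem supplies a matrix $B$ with the right curve, but $\Lambda_k(B)$ need not be $K$ for any $k$. One reason is that the position of $h(\theta)$ among the ordered roots can change along $\partial K$. Another is that $f_K$ does not record the edges. By \eqref{eq:apex}, the point $p_I$ corrects the count on the arc $I$ without raising $\nu$ anywhere else, and this resolves both difficulties.

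\begin{algo}[Diagonal completion]\label{alg}\leavevmode

\noindent\textbf{Input:} a semialgebraic body $K$, a matrix $B$ such that $f_K$ divides $f_B$, and an integer $k>\max_R\nu_B$.

\noindent\textbf{Output:} a diagonal matrix $D$ with $\Lambda_k(B\oplus D)=K$.
\begin{enumerate}
\item Choose a finite set $T$ that cuts $\T$ into short arcs $I$, such that $\bnu_B$ is constant on each $I$ and each $I$ is contained in or disjoint from $R$.
\item For each arc put $m_I=\max\{0,\,k-\bnu_B(I)\}$.
\item Return the diagonal matrix $D$ with $m_I$ copies of $p_I$ for each $I$.
\end{enumerate}
\end{algo}

\begin{proposition}\label{prop:complete}
Algorithm~\ref{alg} is correct. The entries of $D$ can be taken in any prescribed neighborhood of $K$.
\end{proposition}

\begin{proof}
Let $A=B\oplus D$. By \eqref{eq:apex}, $\bnu_A\ge\bnu_B+m_I\ge k$ on each arc $I$. Now let $\theta\in R$. If $\theta\in T$, then $\nu_D(\theta)=0$ and so $\nu_A(\theta)=\nu_B(\theta)\le k-1$.

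Otherwise $\theta$ lies in one arc $I\subseteq R$, and $\nu_A(\theta)\le\nu_B(\theta)+m_I$. If $m_I=0$, this is at most $k-1$ by hypothesis. If $m_I>0$, we use that $h(\theta)$ is a root of $f_B$, by Lemma~\ref{lem:fK}(ii). Thus $\nu_B(\theta)\le\bnu_B(I)-1$, and again $\nu_A(\theta)\le k-1$. Proposition~\ref{prop:test} gives $\Lambda_k(A)=K$. For the last claim, refine $T$ and use the distance bound in Lemma~\ref{lem:apex}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $K$ be a body and $k\ge1$. The following are equivalent:
\begin{itemize}
\item[(a)] $K=\Lambda_k(A)$ for some square matrix $A$;
\item[(b)] $K$ is semialgebraic, $f_K$ is hyperbolic, and $k\ge r(K)$;
\item[(c)] $K$ is semialgebraic and $K=\Lambda_k(B\oplus D)$, where $f_B$ is a constant multiple of $f_K$ and $D$ is diagonal.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b) By Theorem~\ref{thm:boundary}, $K$ is semialgebraic and $f_K$ divides $f_A$. So $f_K$ is hyperbolic, and Proposition~\ref{prop:test} gives $\nu_{f_K}\le\nu_A\le k-1$ on $R$.

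(b)$\Rightarrow$(c) Take $B$ from the Helton--Vinnikov theorem and apply Proposition~\ref{prop:complete}.

(c)$\Rightarrow$(a) Take $A=B\oplus D$.
\end{proof}

\begin{remark}\label{rem:low}
Compact convex sets of lower dimension are easy to realize. A point or segment $\conv\{p,p'\}$ equals $\Lambda_k(p\,\Id_k\oplus p'\,\Id_k)$ for every $k$. The empty set equals $\Lambda_k(\diag(1,\dots,k))$ for $k\ge2$ and is not a classical numerical range. Together with Theorem~\ref{thm:main}, this lists all rank-$k$ numerical ranges.
\end{remark}

Call a set \emph{realizable} if it equals $\Lambda_k(A)$ for some $A$ and $k$. By the theorem, a semialgebraic body is realizable exactly when its dual form is hyperbolic.

\begin{corollary}
If $K$ and $L$ are realizable, then so are $K\cap L$, $\conv(K\cup L)$ and $K+L$.
\end{corollary}

\begin{proof}
The three sets are compact, convex and semialgebraic. By Remark~\ref{rem:low} we may assume that the one in question is a body. In the first two cases its curved boundary arcs lie in $\partial K\cup\partial L$. Its dual form therefore divides $f_Kf_L$, where a set with empty interior is given the form $1$.

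For the sum, write $K=\Lambda_k(A)$ and append the corners of $K$ to $A$ as diagonal entries (or its extreme points, if $K$ is not a body). By Lemma~\ref{lem:wulff}, this gives a matrix $B$ such that $h_K(\theta)$ is a root of $f_B$ for every $\theta$. Choose $B'$ in the same way for $L$. Then $h_{K+L}=h_K+h_L$ is everywhere a root of the Kippenhahn polynomial of $B\otimes\Id+\Id\otimes B'$. By Lemma~\ref{lem:fK}(i), $f_{K+L}$ divides that polynomial.
\end{proof}

\begin{corollary}
Let $K_1,\dots,K_m$ be realizable bodies with $K_{i+1}\subset\operatorname{int}K_i$. Then there are a single matrix $A$ and integers $k_1<\dots<k_m$ with $\Lambda_{k_i}(A)=K_i$ for all $i$.
\end{corollary}

\begin{proof}
Start from a matrix whose Kippenhahn polynomial is proportional to $\prod_if_{K_i}$. Apply Proposition~\ref{prop:complete} to $K_1,\dots,K_m$ in turn, taking $k_i$ larger than the size of the current matrix and, for $i>1$, placing the new entries in $\operatorname{int}K_{i-1}$. These entries add nothing to either count for the earlier bodies. By Proposition~\ref{prop:test}, the earlier equalities persist.
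\end{proof}

\section{The size of a realizing matrix}\label{sec:size}

Algorithm~\ref{alg} uses disjoint arcs, which can be wasteful. In this section we allow the arcs to overlap and obtain the optimal size for large $k$. Fix a realizable body $K$, put $f=f_K$ and $d=\deg f$, and let
\[
X=\{\theta\in R:\bnu_f(\theta-)=\bnu_f(\theta+)=\nu_f(\theta)\}.
\]
If $\theta\in R$ is not isolated, then $\bnu_f>\nu_f$ on one side of $\theta$ by Lemma~\ref{lem:fK}(ii), so $\theta\notin X$ by \eqref{eq:semi}. Thus $X$ is a finite set of edge normals.

\begin{definition}\label{def:excess}
Let $c(\theta)=\min\{\bnu_f(\theta-),\bnu_f(\theta+)\}-\one_X(\theta)$. The \emph{excess} of $K$ is
\[
e(K)=d-\min_\theta\bigl(c(\theta)+c(\theta+\pi)\bigr).
\]
\end{definition}

The step function $c$ satisfies $c(\theta)\le c(\theta\pm)=\bnu_f(\theta\pm)\le\bnu_f(\theta)$, so $e(K)\ge0$ by \eqref{eq:strip}. The construction rests on the following combinatorial lemma.

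\begin{lemma}\label{lem:arcs}
Let $c$ be any step function with $c(\theta)\le c(\theta\pm)$ for all $\theta$. Put
\[
s=\min_\theta\bigl(c(\theta)+c(\theta+\pi)\bigr)\quad\text{and}\quad q=\sum_\theta\bigl(c(\theta+)-c(\theta)\bigr).
\]
There are an integer $k_0$ and short arcs $I_1,\dots,I_m$, with $m=2k_0-s\le3q$, such that $c+\sum_j\one_{I_j}=k_0$ outside a finite set and every discontinuity of $c$ is an endpoint of some $I_j$.
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the multisets in $\T$ containing $\theta$ with multiplicities $c(\theta-)-c(\theta)$ and $c(\theta+)-c(\theta)$, respectively. Both have $q$ elements. Rotate so that the minimum $s$ is attained at $\theta=0$. Reducing modulo $\pi$, list $P$ as $x_1\le\dots\le x_q$ in $(0,\pi]$ and $Q$ as $y_1\le\dots\le y_q$ in $[0,\pi)$. Adding up the jumps gives, for $0\le\theta\le\pi$,
\[
0\le c(\theta)+c(\theta+\pi)-s=\#\{i:y_i<\theta\}-\#\{i:x_i\le\theta\}.
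\]
Taking $\theta=x_i$ shows that $y_i<x_i$. Integrating over $[0,\pi]$ shows that
\begin{equation}\label{eq:integral}
\sum_i(x_i-y_i)=\int_\T c-\pi s.
\end{equation}

Let $\beta_i\in\R$ represent the element of $Q$ that gave $y_i$. Choose $m_i\in\{2,3\}$ so that $\alpha_i=\beta_i+(x_i-y_i)-m_i\pi$ represents the element of $P$ that gave $x_i$. The interval $(\alpha_i,\beta_i)$ has length $m_i\pi-(x_i-y_i)$, which is positive and less than $m_i\pi$. Cut it into $m_i$ equal open intervals and project them to $\T$. Altogether this produces $m=\sum_im_i\le3q$ short arcs $I_j$, whose endpoints include $P\cup Q$.

The jumps of $\sum_j\one_{I_j}$ cancel those of $c$. So $c+\sum_j\one_{I_j}$ has equal one-sided limits everywhere, and equals a constant $k_0$ outside a finite set. By \eqref{eq:integral},
\[
2\pi k_0=\int_\T c+\pi m-\sum_i(x_i-y_i)=\pi(s+m).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:size}
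Let $K$ be a realizable body. If $K=\Lambda_k(A)$ with $A\in\C^{n\times n}$, then
\[
n\ge2k+e(K).
\]
Conversely, let $k_0\le(d+3q)/2$ be the integer given by Lemma~\ref{lem:arcs} for the function $c$ of Definition~\ref{def:excess}. For all $k\ge k_0$ and $n\ge2k+e(K)$ there is $A\in\C^{n\times n}$ with $\Lambda_k(A)=K$.
\end{theorem}

\begin{proof}
Suppose that $K=\Lambda_k(A)$, and write $f_A=fg$ using Theorem~\ref{thm:boundary}. We claim that $\bnu_g\ge k-c$ everywhere. By \eqref{eq:semi} and Proposition~\ref{prop:test},
\[
\bnu_g(\theta)\ge\bnu_g(\theta\pm)\ge k-\bnu_f(\theta\pm).
\]
This is the claim when $\theta\notin X$. When $\theta\in X$, it shows that $\bnu_g\ge j$ near $\theta$ for $j=k-\nu_f(\theta)$. Also $\nu_g(\theta)\le j-1$, because $\theta\in R$. Lemma~\ref{lem:edge} then gives $\bnu_g(\theta)\ge j+1=k-c(\theta)$. Now \eqref{eq:strip}, applied to $g$, yields $n-d\ge2k-c(\theta)-c(\theta+\pi)$ for every $\theta$. This is the lower bound.

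For the converse, take the arcs $I_1,\dots,I_m$ of Lemma~\ref{lem:arcs} and a $d\times d$ matrix $B$ with $f_B$ proportional to $f$. Let
\[
A=B\oplus\diag(p_{I_1},\dots,p_{I_m})\quad\text{and}\quad\sigma=\textstyle\sum_j\one_{I_j}.
\]
The size of $A$ is $d+m=2k_0+e(K)$, which also gives the stated bound on $k_0$. By \eqref{eq:apex}, $\bnu_A\ge\bnu_f+\sigma=k_0$ outside a finite set, and $\nu_A\le\nu_f+\sigma$ everywhere. Since the arcs are open,
\[
\sigma(\theta)\le\sigma(\theta\pm)=k_0-\bnu_f(\theta\pm)\le k_0-\nu_f(\theta).
\]
If $\theta\in R\setminus X$, the last inequality is strict for at least one sign. If $\theta\in X$, then $c$ is discontinuous at $\theta$. So $\theta$ is an endpoint of an arc, and the first inequality is strict for at least one sign. Hence $\nu_A\le k_0-1$ on $R$. In particular $k_0\ge1$, and Proposition~\ref{prop:test} gives $\Lambda_{k_0}(A)=K$.

Finally, take $\rho>\max|h|$. The block $\left(\begin{smallmatrix}0&2\rho\\0&0\end{smallmatrix}\right)$ has roots $\pm\rho$, so appending it raises both counts by one and turns a realization for $(k,n)$ into one for $(k+1,n+2)$. Appending an interior point of $K$ changes neither count and gives one for $(k,n+1)$.
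\end{proof}

\begin{remark}
For $r(K)\le k<k_0$, Theorems~\ref{thm:main} and~\ref{thm:size} give a realization and a lower bound on its size. We do not determine the smallest size in this finite range of $k$.
\end{remark}

\section{Corners of $\Lambda_k(A)$}\label{sec:corners}

If $k=1$ \cite{Kip} or $A$ is normal \cite{GLPS}, then $\Lambda_k(A)$ has at most $n$ corners. In this section we show that the maximum over all $A$ and $k$ is
\[
M(n)=\begin{cases}n(n-2)/2&\text{for $n$ even,}\\(n-3)(n+1)/2&\text{for $n$ odd,}\end{cases}
\]
provided $n\ge4$. Note that $M(n+2)=M(n)+2n$, and that $M(n+1)\ge M(n)+2$ for $n\ge4$.

When $\V(f_A)$ is smooth and $n=2k$, the corners are polar to the segments in the boundary of the convex hull of the outer oval. In that setting the value $n(n-2)/2$ is due to Arroyo, Brugall\'e and L\'opez de Medrano \cite{ABL}. We use the same two tools as they do, Klein's bound and Hilbert's method of constructing curves. What we add is the treatment of arbitrary $f_A$, arbitrary $k$, and odd $n$.

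\begin{lemma}\label{lem:flex}
Let $g$ be hyperbolic of degree $m\ge2k\ge4$, and let $p_1,\dots,p_q$ be distinct corners of a body $K$. Suppose that for each $i$ we have $\lambda_k^g\le h$ at both endpoints of $N(p_i)$ and $\lambda_k^g>h$ somewhere on $N(p_i)$. Then $q\le M(m)$.
\end{lemma}

\begin{proof}
We may assume that $q\ge2$, that the $p_i$ are in cyclic order, and, after a translation, that $h>0$. Dilating $K$ slightly makes the inequalities at the endpoints strict. The hypotheses are then open in $g$. By Nuij's theorem we may take $g$ strictly hyperbolic and general, so that $\V(g)$ is smooth and has only ordinary inflection points.

Write $\lambda_j=\lambda_j^g$ and $\rho_j=\lambda_j+\lambda_j''$. The parametrization $\Gamma_j=(\lambda_j,-\cos\theta,-\sin\theta)$ satisfies $\det(\Gamma_j,\Gamma_j',\Gamma_j'')=\rho_j$. So the zeros of $\rho_j$ are simple and give real inflection points of $\V(g)$. The only other pair giving the same projective point as $(j,\theta)$ is $(m+1-j,\theta+\pi)$. Integration by parts and \eqref{eq:antipode} give
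\begin{equation}\label{eq:parts}
\int_\theta^{\theta+\pi}\rho_j(s)\sin(s-\theta)\,ds=\lambda_j(\theta)-\lambda_{m+1-j}(\theta).
\end{equation}

On $N(p_i)$, the ratio $\lambda_k/h$ attains its maximum $\kappa_i>1$ at an interior point $\phi_i$. There $\lambda_k-\kappa_ih$ has a local maximum with value zero, and $h+h''=0$. Hence $\rho_k(\phi_i)\le0$.

We claim that $\rho_k$ is positive somewhere between $\phi_i$ and $\phi_{i+1}$. If this arc has length at least $\pi$, the claim follows from \eqref{eq:parts}, whose right side is positive for $j=k$. Otherwise suppose that $\rho_k\le0$ on the arc. Then the positively homogeneous extension of $\lambda_k-h$ is concave on the corresponding sector and positive on its two boundary rays. So $\lambda_k>h$ on the whole arc. This is impossible, since the arc contains an endpoint of $N(p_i)$.

As its zeros are simple, $\rho_k$ has at least $2q$ zeros, and these give $2q$ distinct inflection points. If $m$ is odd, let $j=(m+1)/2$. Then $\rho_j(\theta+\pi)=-\rho_j(\theta)$, so $\rho_j$ has an odd number of zeros modulo $\pi$. The right side of \eqref{eq:parts} vanishes, so taking $\theta$ to be a zero shows that this number is not one. This gives three further inflection points. Klein's bound now yields $q\le M(m)$ for both parities.
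\end{proof}

Suppose that $[\varphi]$ is a body. We call a direction $\theta$ \emph{slack} for $\varphi$ if $\varphi(\theta)>h_{[\varphi]}(\theta)$. By Lemma~\ref{lem:wulff}, a slack direction is interior to $N(p)$ for a corner $p$, which we also call \emph{slack}.

\begin{lemma}\label{lem:hilbert}
Let $d\ge0$ and $k=\lfloor d/2\rfloor$. There is a strictly hyperbolic form $f$ of degree $d$ with the following properties. Here $\lambda_j=\lambda_j^f$ is read as $+\infty$ for $j\le0$ and $-\infty$ for $j>d$, and $\varphi=\min\{\lambda_k,1\}$.
\begin{itemize}
\item[(1)] Everywhere on $\T$ we have $\lambda_{k-1}>1>\lambda_{k+1}$ and $\lambda_k>0$.
\item[(2)] The body $[\varphi]$ has at least $M(d+2)$ slack corners.
\item[(3)] There is a short arc $J$ with $\lambda_k(\theta)>1$ and $u_\theta\in[\varphi]$ for all $\theta\in\overline J$.
\end{itemize}
Moreover, $\varphi=\lambda_{k+1}^F$ for $F=(t^2-x^2-y^2)f$.
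\end{lemma}

\begin{proof}
The last statement follows from (1). For $d=0,1$ take $f=1$ and $f=t$. We pass from $d$ to $d+2$, with $f(1,0,0)=1$. Choose $\zeta_1<\dots<\zeta_{2d+4}$ in $J$. Let $L$ be a product of $d+2$ real linear forms such that $L(1,-u_\theta)$ has simple zeros at the $\zeta_i$, has no other zeros, and has sign $(-1)^k$ outside $[\zeta_1,\zeta_{2d+4}]$. Put $\tilde f=F+\varepsilon L$ for small $\varepsilon>0$, so that
\begin{equation}\label{eq:level}
\tilde f(1,-u_\theta)=\varepsilon L(1,-u_\theta).
\end{equation}

By compactness, strict hyperbolicity of $\tilde f$ can be checked near each root of $F$. Simple roots stay real and simple. Up to the symmetry \eqref{eq:antipode}, the only multiple roots are the double roots $t=1$ at directions $\theta_0$ with $\lambda_k(\theta_0)=1$, and these lie outside $\overline J$. Fix a small $\delta>0$. For $\theta$ near $\theta_0$ and small $\varepsilon$, both values $\tilde f(1\pm\delta,-u_\theta)$ have sign $(-1)^{k-1}$, while \eqref{eq:level} has sign $(-1)^k$. So the double root splits into two distinct real roots.

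The roots $\tilde\lambda_j$ of $\tilde f$ tend uniformly to those of $F$ as $\varepsilon\to0$. By \eqref{eq:level}, a root equals $1$ only at the $\zeta_i$, where $\tilde\lambda_k>1>\tilde\lambda_{k+2}$. These inequalities therefore hold on all of $\T$. Since $\tilde\lambda_{k+1}\to\varphi>0$, property (1) holds for $\tilde f$. Factoring the left side of \eqref{eq:level} now shows that $\tilde\lambda_{k+1}-1$ has simple zeros at the $\zeta_i$ and is positive on $(\zeta_1,\zeta_2)$.

Let $\tilde\varphi=\min\{\tilde\lambda_{k+1},1\}$. Then $\tilde\varphi/\varphi\to1$ uniformly, so $[\tilde\varphi]\to[\varphi]$ in the Hausdorff metric. Fix one slack direction for each of $M(d+2)$ slack corners of $[\varphi]$. These directions stay slack for $\tilde\varphi$, and their corners converge to the old ones. At each $\zeta_i$ the left derivative of $\tilde\varphi$ exceeds the right derivative, so no function $\langle p,u_\theta\rangle$ can touch $\tilde\varphi$ from below there. Thus $\zeta_i$ is slack. Its corner converges to the face of $[\varphi]$ with normal $\zeta_i$. This face is the point $u_{\zeta_i}$, by (3) and because $[\varphi]$ lies in the unit disk. These $2d+4$ limits are distinct, and by (3) they are not corners of $[\varphi]$. So $[\tilde\varphi]$ has at least $M(d+2)+2d+4=M(d+4)$ slack corners, which is (2).

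For (3), take an arc $\tilde J$ whose closure lies in $(\zeta_1,\zeta_2)$. For $\theta$ in this closure and $s\notin(\zeta_1,\zeta_2)$ we have $\langle u_\theta,u_s\rangle<\varphi(s)$, since $\theta$ is the only normal of $[\varphi]$ at $u_\theta$. By compactness the same holds for $\tilde\varphi$ when $\varepsilon$ is small. On $(\zeta_1,\zeta_2)$ we have $\tilde\varphi=1$. Hence $u_\theta\in[\tilde\varphi]$.
\end{proof}

\begin{theorem}\label{thm:corners}
Let $n\ge4$. If $A\in\C^{n\times n}$ and $\Lambda_k(A)$ is a body, then it has at most $M(n)$ corners. Equality holds for some $A$ with $k=\lfloor n/2\rfloor$.
\end{theorem}

\begin{proof}
Let $K=\Lambda_k(A)=[\lambda_k]$ have $q$ slack corners and $\tau$ other corners, which we call \emph{tight}. If $p=a+\ii b$ is tight, then $\lambda_k(\theta)=\langle p,u_\theta\rangle$ on $N(p)$, so $t+ax+by$ divides $f_A$. If $q=0$, this gives $\tau\le n\le M(n)$.

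Suppose that $q>0$. Then $k\ge2$, because $\lambda_1$ is the support function of $\W(A)$. Also $n\ge2k$ by \eqref{eq:strip}. If $\tau=0$, Lemma~\ref{lem:flex} applies to $g=f_A$ and gives the bound.

If $\tau\ge1$, put $j=\max\{1,\tau-1\}$. We claim that for some $\theta$, at least $j$ tight corners lie strictly between the support lines with normals $\theta$ and $\theta+\pi$. For $\tau=1$, take $u_\theta$ orthogonal to a line joining the tight corner to an interior point of $K$. For $\tau\ge2$, take $\theta$ interior to $N(p)$ for a slack corner $p$, with $\theta+\pi$ not an edge normal. The two support lines then contain at most one tight corner. This proves the claim, and \eqref{eq:strip} gives $n\ge2k+j$.

Let $g$ be the quotient of $f_A$ by the linear forms of $j$ tight corners. Then $\lambda_k^g\le\lambda_k$, and $\nu_g=\nu_A$ because these corners lie in $K$. So Lemma~\ref{lem:flex} applies to $g$ and the slack corners. Since $\tau\le2j$ and $n-j\ge4$,
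\[
q+\tau\le M(n-j)+2j\le M(n).
\]
For equality, apply the Helton--Vinnikov theorem to the form $F$ of Lemma~\ref{lem:hilbert} with $d=n-2$.
\end{proof}

\section{A gallery of shapes}\label{sec:gallery}

We end by computing the depth and the excess of some familiar sets. This also justifies the remaining claims of Example~\ref{ex:half}.

\begin{example}[The half-disk]
In Example~\ref{ex:half2} we found $r(K)=2$ and $\bnu_{f_K}=1$. Here $X=\{3\pi/2\}$ and $c=1-\one_X$, so $e(K)=1$. The conditions $k\ge2$ and $n\ge2k+1$ are therefore necessary. They are sufficient because the $5\times5$ matrix of Example~\ref{ex:half} can be enlarged as at the end of the proof of Theorem~\ref{thm:size}.
\end{example}

\begin{example}[Intersections of ellipses]
Let the body $K$ be an intersection of $m$ distinct elliptical disks, each contributing an arc to $\partial K$. For instance, take unit disks centered at $m$ equally spaced points of a small circle. Then $f_K$ is a product of $m$ hyperbolic quadratic forms. Each has one root that is at least $h$ and one root below $h$, so $\bnu_{f_K}=m$ everywhere.

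As $K$ has no edges, some root equals $h$ at every point of $R$. Two ellipses have finitely many common tangents, so at all but finitely many points of $R$ exactly one root does. Thus $r(K)=m$. Also $X=\emptyset$ and $c=m$, so $e(K)=0$ and $k_0=m$. We conclude that $K$ is the rank-$k$ numerical range of an $n\times n$ matrix if and only if $k\ge m$ and $n\ge2k$. The Reuleaux triangle has $m=3$.

By Theorem~\ref{thm:main} and Remark~\ref{rem:low}, every rank-$k$ numerical range is also a rank-$(k+1)$ numerical range. The case $m=k+1$ shows that this inclusion is strict for every $k$.
\end{example}

\begin{example}[Polygons]
For a polygon, $f_K=1$ and $r(K)=1$. The set $X$ consists of all edge normals and $c=-\one_X$. So $e(K)=2$ if $K$ has two parallel edges, and $e(K)=1$ otherwise. For large $k$, the smallest realizing matrix has size $2k+2$ or $2k+1$, respectively. This minimum is over all matrices. The minimum over normal matrices was determined in \cite{GLPS}.
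\end{example}

\begin{example}[Sets that never occur]
The dual form of an ellipse is hyperbolic. That of a parabola vanishes at $(1,0,0)$, and that of a hyperbola has nonreal roots in the directions where there is no real tangent. Hence a body bounded by finitely many segments and arcs of smooth conics is realizable if and only if all of these conics are ellipses.

For $K=\{a^4+b^4\le1\}$, the line $a=\ii$ is tangent to the complex curve $a^4+b^4=1$ at $(\ii,0)$. Thus $f_K(\ii,-1,0)=0$, and $f_K$ is not hyperbolic. Although $K$ is convex and bounded by a smooth algebraic curve, it is not $\Lambda_k(A)$ for any $A$ and $k$.
\end{example}

\end{document}
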